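\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, a4wide, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Mod}{{\mathcal M}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Hess}{Hess}

\title[Optimal tori]
{Optimal Tori, Minimal Submanifolds of Small Normal Curvature and Two Questions of Petrunin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{53C42, 53C40}

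\keywords{normal curvature, flat tori, Clifford tori, spherical designs, Veronese embeddings}

\begin{document}

\begin{abstract}
We answer a question of Petrunin by classifying the immersions of the $n$-torus into a Euclidean unit ball whose normal curvatures are as small as possible. They are all homogeneous if $n=2$, but not if $n\geq 3$. We also prove a sharp connectivity theorem for minimal submanifolds of spheres. It shows that the Veronese embeddings have the least normal curvature among minimal immersions of real, complex and quaternionic projective spaces of any dimension.
\end{abstract}

\maketitle

\section*{Introduction}

We call an immersion of the $n$-torus into a Euclidean unit ball \emph{optimal} if its normal curvatures do not exceed $\sqrt{3n/(n+2)}$. \textsc{Gromov} \cite{Gromov} found such immersions among the subtori of Clifford tori, and \textsc{Petrunin} \cite{Pet-tori} proved that the constant cannot be lowered. In the final remarks of \cite{Pet-Veronese} \textsc{Petrunin} asks for a characterization of all optimal tori. Theorem \ref{THM: classification} provides it: for each flat metric they are parametrized by a compact convex set of matrices, given by explicit linear equations and positivity. In dimension two only subtori of Clifford tori occur (Corollary \ref{COR: dimension two}). In every higher dimension there are arbitrarily large families of embedded optimal tori which are not homogeneous. This is part of Theorem \ref{THM: existence}, which also determines the induced metrics up to commensurability.

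\textsc{Petrunin} asks in the same place whether the Veronese embeddings of the projective spaces minimize normal curvature. We do not settle this second question in general. We show that the answer is positive in all dimensions for minimal immersions into the unit sphere (Corollary \ref{COR: Veronese}).

\section{Optimal tori}
\label{SECT: optimal tori}

Let $X$ be a closed connected manifold of dimension $n\geq 2$ and $F:X\to E$ a smooth immersion into a Euclidean vector space of any finite dimension. We give $X$ the induced metric $g$. We denote the second fundamental form by $\alpha$, its trace by $H=\Delta F$, and the tangential and normal parts of the position vector by $F^\top$ and $F^\perp$. The \emph{normal curvatures} of $F$ are the numbers $|\alpha(v,v)|$ with $|v|=1$, and $\kappa(F)$ is their maximum. We put
$$c_n:=\frac{3n}{n+2}.$$

\begin{definition}
An immersion $F:X\to E$ is \emph{optimal} if $|F|\leq 1$ and $\kappa(F)^2\leq c_n$. We use this term only for tori and their finite quotients.
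\end{definition}

We need the following estimate. It goes back to \cite{Pet-tori}; a stronger version is found in \cite[Lemma 12]{CL} and \cite[Lemma 2.1]{CW-three}.

\begin{lemma}\label{LEM: angle}
If $|F|\leq 1$ and $\kappa(F)<2$, then $|F^\perp|\geq |F|^2$. In particular $|F^\top|^2\leq 1-|F|^2$.
\end{lemma}

The starting point of the classification is the equality case of \textsc{Petrunin}'s inequality, which is implicit in \cite{Pet-tori}. We derive it with the conformal factor used by \textsc{Chow} and \textsc{Wan} \cite{CW-three}.

\begin{proposition}\label{PROP: equality}
Let $F$ be an optimal immersion of the $n$-torus. Then $g$ is flat, and
$$|F|=1,\qquad \Delta F=-nF,\qquad |\alpha(v,v)|^2=c_n|v|^4\quad\text{for all}\; v\in TX.$$
\end{proposition}

\begin{proof}
Let $Z(p)\leq c_n$ be the mean of $|\alpha(v,v)|^2$ over the unit sphere of $T_pX$. Then $n(n+2)Z=|H|^2+2|\alpha|^2$, so the Gauss equation reads
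$$\scal_g=|H|^2-|\alpha|^2=\tfrac32|H|^2-\tfrac{n(n+2)}{2}Z.$$
Let $\tilde g=e^{2u}g$ with $u=-\frac{3n}{4(n-1)}|F|^2$. From $\Delta|F|^2=2n+2\langle F^\perp,H\rangle$ and $\nabla|F|^2=2F^\top$ we obtain
\begin{align*}
e^{2u}\scal_{\tilde g}&=\scal_g-2(n-1)\Delta u-(n-1)(n-2)|\nabla u|^2\\
&=\tfrac32|H+nF^\perp|^2+\tfrac{n(n+2)}{2}(c_n-Z)
+\tfrac{3n^2}{2}\Big(1-|F|^2-\tfrac{n-4}{2(n-1)}|F^\top|^2\Big).
\end{align*}
By Lemma \ref{LEM: angle} the last bracket is at least $\frac12(1-|F|^2)$. Hence the three summands are non-negative. By a theorem of \textsc{Gromov} and \textsc{Lawson} \cite{GL}, every metric of non-negative scalar curvature on a torus is flat. Thus $\tilde g$ is flat and the three summands vanish. This gives $|F|=1$, $H=-nF$ and $Z=c_n$. Since no squared normal curvature exceeds the mean $c_n$, all of them equal $c_n$. Finally $u$ is constant, so $g$ is flat.
\end{proof}

\section{The Gram matrix of an optimal torus}
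\label{SECT: Gram}

Let $S:=\{\xi\in\R^n:\;|\xi|^2=n\}$. By a \emph{design} we mean an even function $w:S\to[0,\infty)$ with finite support such that
\begin{equation}\label{EQ: design}
\sum_{\xi}w(\xi)\langle\xi,v\rangle^4=c_n|v|^4\qquad\text{for all}\; v\in\R^n.
\end{equation}
The right hand side is the mean of $\langle\,\cdot\,,v\rangle^4$ over $S$. Hence $\sum w(\xi)P(\xi)$ is the mean of $P$ over $S$ for every quartic form $P$. Applying the Laplacian in $v$ to \eqref{EQ: design} once and twice gives
\begin{equation}\label{EQ: lower moments}
\sum_{\xi}w(\xi)\langle\xi,v\rangle^2=|v|^2\qquad\text{and}\qquad\sum_{\xi}w(\xi)=1.
\end{equation}

For a lattice $\Lambda\subset\R^n$ we put
$$\Lambda^*:=\{\xi\in\R^n:\;\langle\xi,\Lambda\rangle\subset2\pi\Z\}\qquad\text{and}\qquad\Xi:=\Lambda^*\cap S.$$
By Proposition \ref{PROP: equality} an optimal torus is an isometric immersion of some $\R^n/\Lambda$ with $\Delta F=-nF$. It is therefore a finite sum
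\begin{equation}\label{EQ: Fourier}
F(x)=\sum_{\xi\in\Xi}a_\xi\, e^{i\langle\xi,x\rangle},\qquad a_\xi\in E\otimes\C,\quad a_{-\xi}=\overline{a_\xi}.
\end{equation}
The \emph{Gram matrix} of a map \eqref{EQ: Fourier} is $G_{\xi\eta}:=(a_\xi,a_\eta)$, where $(\;,\;)$ is the hermitian extension of the inner product, linear in the first variable. It is hermitian and positive semidefinite, and
\begin{equation}\label{EQ: reality}
G_{-\xi,-\eta}=\overline{G_{\xi\eta}}.
\end{equation}
Two maps on $\R^n/\Lambda$ are called \emph{congruent} if they differ by a linear isometry between the spans of their images. Since
\begin{equation}\label{EQ: kernel}
\langle F(x),F(y)\rangle=\sum_{\xi,\eta}G_{\xi\eta}\,e^{i\langle\xi,x\rangle-i\langle\eta,y\rangle},
\end{equation}
two maps \eqref{EQ: Fourier} are congruent if and only if they have the same Gram matrix.

We group the off-diagonal entries of $G$ according to the difference $\delta=\xi-\eta$. For $\delta\neq0$ let
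$$M_\delta:=\{m\in\R^n:\; m+\tfrac12\delta\in\Xi\;\text{and}\; m-\tfrac12\delta\in\Xi\},\qquad G_\delta(m):=G_{m+\frac12\delta,\,m-\frac12\delta}.$$
The midpoints $m\in M_\delta$ are orthogonal to $\delta$ and satisfy $|m|^2=n-\frac14|\delta|^2$. We have $M_\delta=-M_\delta$, and the function $G_\delta$ is even because $G_{-\eta,-\xi}=G_{\xi\eta}$.

\begin{definition}\label{DEF: moduli}
Let $\Mod(\Lambda)$ be the set of positive semidefinite hermitian matrices $G=(G_{\xi\eta})_{\xi,\eta\in\Xi}$ which satisfy \eqref{EQ: reality} and the following conditions:
\begin{enumerate}[(a)]
\item The diagonal $\xi\mapsto G_{\xi\xi}$, extended by zero to $S$, is a design.
\item For all $\delta\neq0$ and all $v\in\R^n$,
$$\sum_{m\in M_\delta}G_\delta(m)=0\qquad\text{and}\qquad\sum_{m\in M_\delta}G_\delta(m)\langle m,v\rangle^4=0.$$
\end{enumerate}
\end{definition}

Conditions (a) and (b) amount to finitely many linear equations, and they force $G$ to have trace one. Thus $\Mod(\Lambda)$ is compact and convex, possibly empty.

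\begin{theorem}\label{THM: classification}
Every optimal immersion of the $n$-torus is an isometric immersion of some $\R^n/\Lambda$ of the form \eqref{EQ: Fourier}. For each lattice $\Lambda$, the Gram matrix gives a bijection from the set of congruence classes of optimal isometric immersions of $\R^n/\Lambda$ onto $\Mod(\Lambda)$.
\end{theorem}

\begin{proof}
The first statement was shown above. Let $F$ be any map \eqref{EQ: Fourier} and let $D_v$ denote the derivative in the direction $v$. If $F$ is isometric, then $D_v^2F=\alpha(v,v)$. By Proposition \ref{PROP: equality}, $F$ is therefore an optimal isometric immersion if and only if
\begin{equation}\label{EQ: three}
|F|^2=1,\qquad|D_vF|^2=|v|^2,\qquad|D_v^2F|^2=c_n|v|^4
\end{equation}
hold everywhere and for all $v$. For every $k\geq0$ we have
$$|D_v^kF|^2=\sum_{\xi,\eta}G_{\xi\eta}\,\langle\xi,v\rangle^k\langle\eta,v\rangle^k\,e^{i\langle\xi-\eta,x\rangle}.$$
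The constant term of this trigonometric polynomial is $\sum G_{\xi\xi}\langle\xi,v\rangle^{2k}$. For $\delta\neq0$ the coefficient of $e^{i\langle\delta,x\rangle}$ is
\begin{equation}\label{EQ: coefficient}
\sum_{m\in M_\delta}G_\delta(m)\Big(\langle m,v\rangle^2-\tfrac14\langle\delta,v\rangle^2\Big)^k.
\end{equation}
By \eqref{EQ: design} and \eqref{EQ: lower moments}, the constant terms have the values required in \eqref{EQ: three} if and only if (a) holds. By the binomial formula, \eqref{EQ: coefficient} vanishes for $k=0,1,2$ if and only if
$$P_k(v):=\sum_{m\in M_\delta}G_\delta(m)\langle m,v\rangle^{2k}$$
vanishes for $k=0,1,2$. Condition (b) says that $P_0=P_2=0$. Let $r$ be the common length of the elements of $M_\delta$. If $r=0$, then $P_1=0$ trivially. If $r>0$, then $P_2=0$ implies $P_1=0$ because $\Delta P_2=12r^2P_1$. Hence \eqref{EQ: three} is equivalent to $G\in\Mod(\Lambda)$.

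It remains to realize a given $G\in\Mod(\Lambda)$ as a Gram matrix. Consider the real structure $(Jz)_\xi:=\overline{z_{-\xi}}$ on $\C^\Xi$ and its fixed space $E$. The standard hermitian product is real on $E$. By \eqref{EQ: reality} the transpose $G^t$ commutes with $J$, and so does its positive semidefinite square root $A$. Thus
\begin{equation}\label{EQ: model}
F_G(x):=A\,\big(e^{i\langle\xi,x\rangle}\big)_{\xi\in\Xi}
\end{equation}
takes values in $E$. Its coefficients are $a_\xi=Ae_\xi$, where $(e_\xi)$ is the standard basis, and $(a_\xi,a_\eta)=(G^te_\xi,e_\eta)=G_{\xi\eta}$.
\end{proof}

By a \emph{Clifford torus} we mean a product of round circles in mutually orthogonal planes. Formula \eqref{EQ: model} shows that every optimal torus is a linear image of a subtorus of a Clifford torus. We now determine when it is itself such a subtorus. We call $F$ \emph{homogeneous} if every translation of $\R^n/\Lambda$ is induced by an orthogonal map of $E$.

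\begin{proposition}\label{PROP: homogeneous}
For an optimal isometric immersion $F:\R^n/\Lambda\to E$ the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is homogeneous.
\item The Gram matrix of $F$ is diagonal.
\item $F$ is a totally geodesic immersion into a Clifford torus.
\item For every geodesic $\gamma$, all derivatives of $F\circ\gamma$ have constant length.
\end{enumerate}
\end{proposition}

\begin{proof}
Both (i) and (ii) say that \eqref{EQ: kernel} depends only on $x-y$. If (ii) holds, then $F$ is congruent to $x\mapsto\big(\sqrt{2G_{\xi\xi}}\,e^{i\langle\xi,x\rangle}\big)_\xi$, where $\xi$ runs through representatives of the pairs $\pm\xi$ with $G_{\xi\xi}>0$. This gives (iii). The geodesics of a Clifford torus have the form $(z_1e^{ib_1t},\dots,z_le^{ib_lt})$, so (iii) implies (iv).

Assume (iv) and fix $\delta\neq0$. Choose $v$ such that $\langle\delta,v\rangle\neq0$ and such that the numbers $\langle m,v\rangle^2$ are different for different pairs $\pm m$ in $M_\delta$. Since $D_v|D_v^kF|^2=0$, the sum \eqref{EQ: coefficient} vanishes for all $k\geq0$. As $G_\delta$ is even, Vandermonde's determinant shows that $G_\delta=0$. This is (ii).
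\end{proof}

\begin{corollary}\label{COR: dimension two}
Every optimal $2$-torus is homogeneous. Up to congruence these tori are exactly the doubly periodic maps
$$(x,y)\mapsto\Big(\sqrt{w_j}\,e^{i\sqrt2\,(x\cos\theta_j+y\sin\theta_j)}\Big)_{j=1,\dots,l}$$
with $w_j>0$, $\sum w_j=1$ and $\sum w_je^{2i\theta_j}=\sum w_je^{4i\theta_j}=0$. The Klein bottle has no optimal immersion.
\end{corollary}

\begin{proof}
For $n=2$ a non-empty set $M_\delta$ has the form $\{m,-m\}$. As $G_\delta$ is even, the first equation in (b) gives $G_\delta=0$. The conditions on $w_j$ and $\theta_j$ are \eqref{EQ: design}, rewritten by means of $8\cos^4\theta=3+4\cos2\theta+\cos4\theta$.

An optimal Klein bottle would lift to one of these maps. Its deck transformations would preserve all the functions $e^{i\langle\xi,\,\cdot\,\rangle}$ with $G_{\xi\xi}>0$. These $\xi$ span $\R^2$, so all deck transformations would be translations, which is impossible.
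\end{proof}

\section{Rational lattices and inhomogeneous optimal tori}
\label{SECT: existence}

The diagonal part of an element of $\Mod(\Lambda)$ lies again in $\Mod(\Lambda)$. Hence $\R^n/\Lambda$ has an optimal isometric immersion if and only if $\Xi$ contains the support of a design. In this case an average of designs gives one whose support contains all other supports in $\Xi$. Applied to this design, the next lemma decides whether inhomogeneous immersions exist.

\begin{lemma}\label{LEM: deformation}
Let $w$ be a design with support $\Sigma\subset\Xi$. The following are equivalent:
\begin{enumerate}[(i)]
\item Some non-diagonal $G\in\Mod(\Lambda)$ has its diagonal supported in $\Sigma$.
\item There are $\delta\neq0$ and non-zero, pairwise non-proportional vectors $m_1,\dots,m_l$ with $m_j\pm\frac12\delta\in\Sigma$ such that the forms $\langle m_j,\,\cdot\,\rangle^4$ are linearly dependent.
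\end{enumerate}
If these forms satisfy $k$ independent linear relations, then $\Mod(\Lambda)$ contains a $k$-dimensional disc whose only diagonal element is its center $\mathrm{diag}(w)$.
\end{lemma}

\begin{proof}
Assume (i). Since $G$ is positive semidefinite, $G_{\xi\eta}=0$ unless $\xi,\eta\in\Sigma$. Choose $\delta$ with $G_\delta\neq0$. The first equation in (b) shows that $M_\delta\neq\{0\}$. As $G_\delta$ is even, the second one is a non-trivial relation as in (ii).

Conversely let $\sum t_j\langle m_j,\,\cdot\,\rangle^4=0$ with $t_j\in\R$. The $m_j$ have the same positive length, so applying the Laplacian twice gives $\sum t_j=0$. Let $N$ be the real symmetric matrix with
$$N_\delta(\pm m_j)=N_{-\delta}(\pm m_j)=t_j$$
and all other entries zero. It satisfies \eqref{EQ: reality} and (b), and it is supported in $\Sigma\times\Sigma$, where $\mathrm{diag}(w)$ is positive definite. Therefore $\mathrm{diag}(w)+N\in\Mod(\Lambda)$ whenever $(t_1,\dots,t_l)$ is small.
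\end{proof}

Two lattices are \emph{commensurable} if they span the same vector space over $\Q$.

\begin{theorem}\label{THM: existence}
Let $\Lambda\subset\R^n$ be a lattice and $V:=\mathrm{span}_\Q\Lambda^*$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\R^n/\Lambda'$ has an optimal isometric immersion for some $\Lambda'$ commensurable with $\Lambda$.
\item The inner product is rational on $V$, and $V\cap S\neq\emptyset$.
\end{enumerate}
If these conditions hold and $n\geq3$, then for every $k$ one can choose $\Lambda'$ such that $\R^n/\Lambda'$ has a $k$-parameter family of pairwise non-congruent, inhomogeneous, optimal isometric embeddings.
\end{theorem}

\begin{proof}
Assume (i). Then there is a design $w$ with support $\Sigma\subset V$, and in particular $V\cap S\neq\emptyset$. If a quadratic form $q$ vanishes on $\Sigma$, then the mean of the quartic form $q^2$ over $S$ is zero, so $q=0$. Hence $|\cdot|^2$ is the only quadratic form with the value $n$ at all points of $\Sigma$. In a basis of $V$ its coefficients are the unique solution of a linear system with rational coefficients. They are therefore rational.

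Assume (ii). Reflecting a point of $V\cap S$ in the hyperplanes $u^\perp$, $u\in V\setminus\{0\}$, we see that $V\cap S$ is dense in $S$. We claim that every non-empty finite set $P\subset V\cap S$ lies in the support of a design supported in $V$. Let $b$ and $b_P$ be the means of $\xi^{\otimes4}$ over $S$ and over $P$. The point $b$ lies in the relative interior of the convex hull of $\{\xi^{\otimes4}:\;\xi\in S\}$, and so does $b':=b+\varepsilon(b-b_P)$ for small $\varepsilon>0$. By density $b'$ is a finite convex combination of points $\xi^{\otimes4}$ with $\xi\in V\cap S$. Then $b=(b'+\varepsilon b_P)/(1+\varepsilon)$ is such a combination in which all points of $P$ have positive weight. Averaging the weights of $\xi$ and $-\xi$ proves the claim.

Let $w$ be a design supported in $V$. Its support spans $\R^n$ and hence generates a lattice $(\Lambda')^*\subset V$. The lattice $\Lambda'$ is commensurable with $\Lambda$, and $\mathrm{diag}(w)\in\Mod(\Lambda')$. This proves (i). The corresponding immersion is an embedding, because the characters $e^{i\langle\xi,\,\cdot\,\rangle}$ with $w(\xi)>0$ separate the points of $\R^n/\Lambda'$.

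Now let $n\geq3$. Choose $\xi\neq\pm\eta$ in $V\cap S$ and put $\delta:=\xi-\eta$ and $m_0:=\frac12(\xi+\eta)$. The rational space $V\cap\delta^\perp$ contains $m_0\neq0$ and has dimension $n-1\geq2$. Using reflections again, we find infinitely many vectors of length $|m_0|$ in it. Choose pairwise non-proportional ones $m_1,\dots,m_l$ with $l=k+\binom{n+3}{4}$. The space of quartic forms on $\R^n$ has dimension $\binom{n+3}{4}$, so the forms $\langle m_j,\,\cdot\,\rangle^4$ satisfy at least $k$ independent relations. The points $m_j\pm\frac12\delta$ lie in $V\cap S$, and by the claim we may assume that they belong to the support of $w$. Lemma \ref{LEM: deformation} yields a $k$-dimensional disc in $\Mod(\Lambda')$ centered at $\mathrm{diag}(w)$. By Proposition \ref{PROP: homogeneous} its other points give inhomogeneous immersions. The map $F_G$ in \eqref{EQ: model} depends continuously on $G$ in the $C^1$-topology, so it is an embedding for $G$ near the center.
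\end{proof}

We conclude with an explicit inhomogeneous optimal $3$-torus. In contrast to Corollary \ref{COR: dimension two} it factors through a non-orientable manifold.

\begin{proposition}\label{PROP: Klein}
The product of the Klein bottle and a circle has an optimal immersion.
\end{proposition}

\begin{proof}
For $j=1,2,3$ let
$$(\cos\theta_j,\sin\theta_j)=(1,0),\;\big(\tfrac35,\tfrac45\big),\;\big(\tfrac7{25},\tfrac{24}{25}\big)
\quad\text{and}\quad
(s_j,\rho_j)=(0,1),\;\big(\tfrac8{17},\tfrac{15}{17}\big),\;\big(\tfrac45,\tfrac35\big).$$
The two linear systems
$$\sum w_j=1,\quad\sum w_j\cos2\theta_j=0,\quad\sum w_j\cos4\theta_j=0$$
and
$$\sum u_j=1,\quad\sum u_js_j^2=\tfrac13,\quad\sum u_js_j^4=\tfrac15$$
have positive solutions, approximately $(0.312,\,0.476,\,0.212)$ and $(0.385,\,0.144,\,0.471)$. We define
\begin{align*}
\Phi(p,q)&:=\Big(\sqrt{w_j/2}\;e^{i(p\cos\theta_j\pm q\sin\theta_j)}\Big)_{j,\pm}\in\C^6,\\
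F(x,y,z)&:=\Big(\sqrt{u_j}\cos(s_jx)\,\Phi(\rho_jy,\rho_jz),\;\sqrt{u_j}\sin(s_jx)\,\Phi(\rho_jz,\rho_jy)\Big)_{j}.
\end{align*}
Let $F_0$ be given by the same formula with $\Phi(\rho_jy,\rho_jz)$ in both places.

By the first system, the weighted frequencies of $\Phi$ and their negatives have the same moments up to order four as the uniform measure on the unit circle. By the second, the numbers $\pm s_j$ have the same moments up to order four as a coordinate function on the unit $2$-sphere. Hence $F_0(\sqrt3\,\cdot\,)$ has a diagonal Gram matrix whose diagonal is a design, and it satisfies \eqref{EQ: three}. Moreover, the inner products of the partial derivatives of $\Phi$ of orders at most two are constants which do not change when $p$ and $q$ are interchanged. Thus $|D_v^kF|=|D_v^kF_0|$ for $k\leq2$, and $F(\sqrt3\,\cdot\,)$ satisfies \eqref{EQ: three} as well.

All frequencies of $F$ are rational, so $F$ is periodic in each variable. We have
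$$\Phi(p,q+25\pi)=\Phi(p,q)\qquad\text{and}\qquad\Phi(p+25\pi,q)=-\Phi(p,q).$$
For $L:=85\cdot25\pi$ the numbers $\rho_jL$ are odd multiples of $25\pi$. Therefore $F(-x,y,z+L)=F(x,y,z)$. The quotient of $\R^3$ by this glide reflection and by periods in the $x$- and $y$-directions is the product of a Klein bottle and a circle.
\end{proof}

\begin{remark}
The use of convex sets of Gram matrices to describe minimal immersions is due to \textsc{do Carmo} and \textsc{Wallach} \cite{dCW}. The homogeneity in Corollary \ref{COR: dimension two} also follows from Proposition \ref{PROP: equality} and \textsc{Bryant}'s description \cite{Bryant} of flat minimal surfaces in spheres. \textsc{L\"u}, \textsc{Wang} and \textsc{Xie} \cite{LWX} showed that flat minimal tori of dimension at least three need be neither homogeneous nor rational. By Theorem \ref{THM: existence}, the condition on the normal curvatures restores rationality but not homogeneity. The rationality argument is the one known for strongly perfect lattices \cite{Venkov}. The construction of rational designs by convexity goes back to \textsc{Hilbert} and underlies \textsc{Gromov}'s examples \cite{Gromov}.
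\end{remark}

\section{Petrunin's question on projective spaces}
\label{SECT: projective}

Let $\K\in\{\R,\C,\HH\}$, $d=\dim_\R\K$ and $n\geq2$. The Veronese embedding of $\K P^n$ is a minimal embedding into a unit sphere. Its normal curvatures, which we continue to measure in the surrounding Euclidean space, all equal $\sqrt{2n/(n+1)}$ (see \cite{Sakamoto}). We compare it with the other minimal immersions.

\begin{lemma}\label{LEM: balls}
Let $F:X\to E$ be an immersion of a closed manifold and $\kappa=\kappa(F)$.
\begin{enumerate}[(i)]
\item The open metric balls of radius $\pi/\kappa$ in $X$ are contractible.
\item The endpoints of a geodesic of length $\pi/\kappa$ have distance at least $2/\kappa$ in $E$. Equality holds only if the geodesic is mapped to a half circle of radius $1/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sectional curvatures of $X$ are at most $\kappa^2$ by the Gauss equation, and closed geodesics have length at least $2\pi/\kappa$ by Fenchel's theorem. By Klingenberg's lemma the injectivity radius is at least $\pi/\kappa$. This proves (i).

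Statement (ii) is a case of Schur's bow lemma. Let $c(t)$, $|t|\leq\frac{\pi}{2\kappa}$, be the image of the geodesic, parametrized by arc length. The spherical curve $c'$ has speed at most $\kappa$, so $\langle c'(t),c'(0)\rangle\geq\cos\kappa t$. Integration gives the estimate. In case of equality both halves of $c'$ are arcs of great circles run through with speed $\kappa$. As $c'$ is smooth they lie on the same great circle.
\end{proof}

\begin{theorem}\label{THM: connectivity}
Let $X$ be a closed connected manifold of dimension $m$, let $1\leq j<m$, and let $F$ be a minimal immersion of $X$ into the unit sphere of $E$. If $\kappa=\kappa(F)$ satisfies
$$\kappa^2<\frac{2m}{m+j},$$
then $X$ is $j$-connected. Moreover, for every $p\in X$ the set
$$U_p:=\{x\in X:\;|F(x)-F(p)|<2/\kappa\}$$
is contained in the open metric ball $B_p\subset X$ of radius $\pi/\kappa$ about $p$.
\end{theorem}

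\begin{proof}
Let $\ell:=|F-F(p)|$ and $f:=\frac12\ell^2=1-\langle F,F(p)\rangle$. Minimality means $\Delta F=-mF$. Hence, for unit vectors $v$,
$$\Delta f=m\big(1-\tfrac12\ell^2\big)\qquad\text{and}\qquad\Hess f(v,v)=1+\langle\alpha(v,v),F-F(p)\rangle\geq1-\kappa\ell.$$
Suppose that $\Hess f$ has at most $j$ negative eigenvalues at a point with $\kappa\ell\geq1$. Then $\Delta f\geq j(1-\kappa\ell)$ at this point, that is
$$\varphi(\ell):=m\big(\tfrac12\ell^2-1\big)-j(\kappa\ell-1)\leq0.$$
On the other hand $\varphi(2/\kappa)=2m/\kappa^2-m-j>0$ by assumption, and for $\ell\geq2/\kappa$ we have $\varphi'(\ell)\geq(2m-j\kappa^2)/\kappa>0$. Thus $\varphi>0$ on $[a,\infty)$ for all $a\in(1/\kappa,2/\kappa)$ close to $2/\kappa$. Choose such an $a$ for which $\frac12a^2$ is a regular value of $f$. Then $\Hess f$ has at least $j+1$ negative eigenvalues at every point of the compact set $\{\ell\geq a\}$. This property persists under a $C^2$-small perturbation, supported in $\{\ell>a\}$, which makes the critical points in this set non-degenerate.

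By Morse theory, $X$ arises up to homotopy from $X_a:=\{\ell\leq a\}$ by attaching cells of dimension at least $j+1\geq2$. Therefore $X_a$ is connected, and $\pi_i(X_a)\to\pi_i(X)$ is onto for $i\leq j$. The set $X_a$ contains $p$, and by Lemma \ref{LEM: balls}(ii) it contains no point at distance $\pi/\kappa$ from $p$. Being connected, it lies in $B_p$, which is contractible. Hence $\pi_i(X)=0$ for $i\leq j$. Letting $a$ tend to $2/\kappa$ we get $U_p\subset B_p$.
\end{proof}

The Veronese embeddings show that the bound is sharp when $j\in\{1,2,4\}$ divides $m$.

\begin{corollary}\label{COR: Veronese}
Let $X$ be a closed manifold homotopy equivalent to $\K P^n$. Every minimal immersion $F$ of $X$ into a unit sphere satisfies
$$\kappa(F)^2\geq\frac{2n}{n+1}.$$
If $\K=\C$ or $\K=\HH$, then equality holds only for the Veronese embedding.
\end{corollary}

\begin{proof}
We have $m=dn$ and $\pi_d(X)\neq0$, so the inequality is Theorem \ref{THM: connectivity} with $j=d$.

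Let $d\geq2$ and $\kappa^2=2n/(n+1)$. Then Theorem \ref{THM: connectivity} applies with $j=1$, so each $U_p$ is contractible in $X$. The $n$-th power of the generator of $H^d(X;\Z)$ is not zero. Hence $X$ is not covered by $n$ of the sets $U_p$. Let $p_0$ and $p_1$ be the endpoints of any geodesic of length $\pi/\kappa$, and choose successively $p_k\notin U_{p_0}\cup\dots\cup U_{p_{k-1}}$ for $k=2,\dots,n$. By this choice and by Lemma \ref{LEM: balls}(ii), the unit vectors $F(p_0),\dots,F(p_n)$ have mutual distances at least $2/\kappa$. Thus
$$0\leq\Big|\sum_{k=0}^nF(p_k)\Big|^2=(n+1)^2-\sum_{k<l}|F(p_k)-F(p_l)|^2\leq(n+1)^2-\frac{n(n+1)}{2}\cdot\frac{4}{\kappa^2}=0.$$
It follows that $|F(p_0)-F(p_1)|=2/\kappa$. By Lemma \ref{LEM: balls}(ii), $F$ maps all geodesics to planar circles of radius $1/\kappa$. By the theorem of \textsc{Little} \cite{Little} and \textsc{Sakamoto} \cite{Sakamoto}, such an immersion covers a round sphere or a Veronese submanifold. The homotopy type of $X$ leaves only the Veronese embedding of $\K P^n$.
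\end{proof}

\begin{remark}
Without minimality, the inequality of Corollary \ref{COR: Veronese} was proved for projective planes by \textsc{Petrunin} \cite{Pet-Veronese} and for $\R P^3$ by \textsc{Chow} and \textsc{Wan} \cite{CW-three}. The latter also treat $\C P^n$ and $\HH P^n$ under additional assumptions on the intrinsic geometry \cite{CW-rigidity}. The combination of the bow lemma with the circumradius of a regular simplex appears for triangles in \cite{Pet-Veronese}. Deducing connectivity from an index estimate for a Euclidean distance function is the method of \textsc{Andreotti} and \textsc{Frankel} \cite{AF}. Our index estimate rests on the equation $\Delta F=-mF$, so it gives no information on general immersions into the ball. Nor does it decide the case of equality for $\K=\R$.
\end{remark}

\end{document}
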